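# Tight Bounds for Vertex Splitting to Bounded Treewidth, and Faster Splitting to Pathwidth at most 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pathwidth-One Vertex Splitting (POVS) asks whether $k$ vertex splits suffice to give a graph a crossing-free 2-layered drawing. Baumann, Pfretzschner and Rutter solved it in time $O((6k+12)^k\cdot m)$. Later work gave $O((3k+11)^k\cdot m)$, and dependence $2^{17k}$ for a bipartite special case. We solve POVS in randomized time $O(1.71^k+m)$ and in deterministic time $O(2.25^k+m)$. We also reduce POVS to counting the models of small 3-CNF formulas. Assuming the recently announced subexponential counting algorithms, this gives randomized time $2^{o(k)}+O(m)$.

We then consider splitting to an arbitrary MSO$_2$-definable class $\Pi$ of bounded treewidth, which was known to be fixed-parameter tractable by Courcelle's Theorem. For every such class we give a deterministic algorithm with running time $2^{O(k)}\cdot n^2$. In this generality the dependence on $k$ is optimal: for one fixed class of treewidth 2, a subexponential algorithm would imply $\mathrm{FPT}=\mathrm{W}[1]$.

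## 1 Introduction

A drawing can be freed of crossings without losing any edge if a vertex may appear in several places. To *split* a vertex means to divide its incident edges between two new vertices that take its place. For drawings on two layers, the aim is to reach a forest of caterpillars, that is, a graph of pathwidth at most 1. Following a question of Ahmed et al. [1], Baumann, Pfretzschner and Rutter [3] studied the following problem for a graph class $\Pi$.

> **$\Pi$ Vertex Splitting ($\Pi$-VS)**
> **Input:** A graph $G=(V,E)$, a set $S\subseteq V$, and an integer $k\ge1$.
> **Question:** Can $G$ be turned into a member of $\Pi$ by at most $k$ splits of vertices in $S$ and of their copies?

The case where $\Pi$ consists of the graphs of pathwidth at most 1 is **Pathwidth-One Vertex Splitting (POVS)**. For POVS, Baumann et al. gave a kernel with $16k$ vertices and an $O((6k+12)^k\cdot m)$-time algorithm. They also proved that $\Pi$-VS is FPT whenever $\Pi$ is MSO$_2$-definable and has bounded treewidth. That proof applies Courcelle's Theorem to a formula depending on $k$ and gives no explicit running time.

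Liu et al. [20] improved the time for POVS to $O((3k+11)^k\cdot m)$. Firbas et al. [10] obtained $O(2^{17k}k^7+(n+m)^2)$ when $G$ is bipartite and $S$ is one of its sides. For recent progress on the related explosion operation, see Tsur [22].

Firbas et al. also note that the Exponential Time Hypothesis (ETH) excludes a subexponential algorithm for POVS. However, two recent preprints [6, 21] announce subexponential algorithms for 3-SAT and for its counting version. Kundu et al. [18] show that some parameterized problems inherit such algorithms, while others do not unless $\mathrm{FPT}=\mathrm{W}[1]$. We show that both cases occur for vertex splitting.

First, in Section 3, we solve POVS in randomized time $O(1.71^k+m)$ and in deterministic time $O(2.25^k+m)$. We also show that the announced counting bound gives randomized time $2^{o(k)}+O(m)$. This is our only result that relies on [6, 21].

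Second, in Section 4, we solve $\Pi$-VS in time $2^{O(k)}\cdot n^2$ for every MSO$_2$-definable class of bounded treewidth. The class need not be closed under minors or subgraphs. The main difficulty is that a single vertex may receive $k$ copies, so two partial solutions can be glued together in about $k!$ ways. We avoid this by enumerating the unlabeled outcomes of the gluing, of which there are only $2^{O(k)}$.

Finally, in Section 5, we give a fixed class of treewidth 2 for which $2^{O(k)}$ is optimal unless $\mathrm{FPT}=\mathrm{W}[1]$. This bound does not use ETH.

## 2 Preliminaries

Input graphs are simple and have $n$ vertices and $m$ edges. As in [3], bounds of the form $O(m)$ assume $n\in O(m)$. We require both vertices created by a split to receive an edge. Other splits only add isolated vertices. These are useless for POVS, and for $\Pi$-VS one can guess their number and add them beforehand.

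A graph $G'$ obtained by splitting thus arises by partitioning the edges at each $v\in S$ into nonempty cells, with one *copy* of $v$ per cell. An unsplit vertex is its own copy. We identify $E(G')$ with $E$. The number of splits is $|V(G')|-n$. We call $G'$ a *solution* if $G'\in\Pi$ and $|V(G')|\le n+k$.

We use the following results.

**Proposition 1** ([3])**.** *An instance of POVS can be reduced in time $O(m)$ to an equivalent one with at most $16k$ vertices and budget at most $k$.*

**Proposition 2** ([12])**.** *For every fixed $\varepsilon>0$, a path decomposition of width at most $(1/6+\varepsilon)n+O(1)$ of a graph of maximum degree at most 3 can be computed in polynomial time.*

**Proposition 3** ([16])**.** *For every fixed $c$, one can find in time $2^{O(k)}\cdot n^2$ a set of at most $k$ vertices whose deletion leaves treewidth at most $c$, or decide that there is none.*

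On graphs of bounded treewidth, optimal tree decompositions can be computed and fixed MSO$_2$ formulas evaluated in linear time [4, 7].

Our randomized algorithms never accept a no-instance and accept a yes-instance with probability at least $1/2$. They use the following standard fact.

**Proposition 4.** *Let $Q$ be a nonempty finite subset of a field. A nonzero multilinear polynomial in $\nu$ variables is nonzero at a uniformly random point of $Q^\nu$ with probability at least $(1-1/|Q|)^\nu$.*

*Proof.* Write the polynomial as $xP_1+P_0$, and apply induction to a nonzero polynomial among $P_0,P_1$. If its value is nonzero, at most one value of $x$ is a root. ∎

## 3 FPT Algorithms for Pathwidth-One Vertex Splitting

In this section, we express POVS as the question whether a certain polynomial is nonzero. We then test this polynomial in two ways.

We first apply Proposition 1 and let $k'\le k$ be the remaining budget. We delete isolated vertices and add all vertices of degree 1 to $S$, which is harmless because they cannot be split. We may assume that $G$ has an edge.

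A forest with $m$ edges and $j$ components has $m+j$ vertices. The task is therefore to split $G$ into at most
$$\tau:=k'-m+n$$
caterpillars. Splits never decrease the number $\mathrm{cc}(G)$ of components. Hence we reject unless the cyclomatic number $m-n+\mathrm{cc}(G)$ is at most $k$. In particular, $m=O(k)$.

### 3.1 Describing Solutions by Their Spines

The spines of the caterpillars project to edge-disjoint trails of $G$. This connection is known from the total interval number of triangle-free graphs [17]. We need a version that respects $S$.

A *plan* consists of a set $U$ with $V\setminus S\subseteq U\subseteq V$, a set $F\subseteq E(G[U])$, a function $t\colon U\to\{0,1,2\}$, and an endpoint $a(e)\in U$ of every edge $e\in E\setminus F$, such that:

- **(P1)** $\deg_F(v)+t(v)$ is even for all $v\in U$, and equals 2 if $v\notin S$;
- **(P2)** for every $e\in E\setminus F$, the endpoint other than $a(e)$ lies in $S$.

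The *weight* of the plan is $\sum_{v\in U}t(v)$. A component of $(U,F)$ is *anchored* if it contains a vertex $v$ with $t(v)>0$. The plan is *anchored* if all components are.

**Lemma 1.** *The instance is a yes-instance if and only if it has an anchored plan of weight at most $2\tau$.*

*Proof.* Let $G'$ be a solution. The non-leaf vertices of each component form a path, its *spine*. If the component is a single edge, take one endpoint as the spine. Let $U$ contain the vertices with a copy on a spine, and let $F$ contain the spine edges. Every other edge $e$ joins a spine vertex to a leaf outside the spine. Let $a(e)$ be the original of the spine vertex.

Let $t(v)$ count the spine ends at copies of $v$, where a one-vertex spine counts twice. Then $\deg_F(v)+t(v)$ is twice the number of copies of $v$ on spines. A vertex outside $S$ has degree at least 2, so its only copy is on a spine. This gives (P1) and (P2). Every component of $(U,F)$ contains the image of a whole spine and is thus anchored. The weight is at most $2\tau$. Subtracting 2 from $t(v)$ as long as $t(v)>2$ preserves these properties.

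Conversely, take an anchored plan of weight at most $2\tau$. Add to $(U,F)$ a vertex $z$ that is joined to each $v$ by $t(v)$ parallel edges. The weight is even by (P1), so this multigraph is connected and has only even degrees. Cut an Euler tour at all visits to $z$. We get at most $\tau$ trails, possibly of length 0, that partition $F$. They visit every vertex of $U$, and they visit every vertex outside $S$ exactly once.

Create one copy for each visit, so that the trails become disjoint paths. Attach each $e\notin F$ to one of these copies of $a(e)$ and to a new copy of its other endpoint. Discard isolated copies. The result consists of at most $\tau$ caterpillars, and by (P2) no vertex outside $S$ has received a second copy. ∎

### 3.2 Counting Plans Modulo 2

We construct a graph $H$, whose vertices we call *nodes*. Replace each vertex $v$ with incident edges $e_1,\dots,e_d$ by a path $v_0,v_1,\dots,v_d$, and attach $e_i$ to $v_i$. Then $H$ has $O(k)$ nodes, maximum degree at most 3, and the same cyclomatic number as $G$.

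A plan gives a label to every edge of $H$. An original edge $e$ has the label *used* if $e\in F$, and the label $a(e)$ otherwise. For the path edges, set $t(v)=0$ for $v\notin U$, and let $h_i=t(v)+|F\cap\{e_1,\dots,e_{i-1}\}|$. The label of $v_{i-1}v_i$ is

- *off*, if $v\notin U$;
- *even* or *odd*, according to the parity of $h_i$, if $v\in U\cap S$;
- the number $h_i\in\{0,1,2\}$, if $v\notin S$.

The *view* of a node consists of the labels of its incident edges and, for $v_0$, the value $t(v)$. Plans correspond bijectively to the choices of labels and values $t(v)$ that pass the following checks, each of which reads one view.

- At $v_0$, the label agrees with $t(v)$, where *off* requires $t(v)=0$.
- At $v_i$ with $0<i<d$, either both path edges are *off*, or neither is and the counter is updated according to $e_i$. At $v_d$, the label is *off* or the final count satisfies (P1).
- At $v_i$ with $i>0$, the label *off* requires that $e_i$ is neither used nor assigned to $v$. If $v\notin S$, then $e_i$ is used or assigned to $v$.

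Being anchored is not a local condition. We handle it with the Cut&Count technique of Cygan et al. [9]. An edge is *live* if its label is *used*, *even*, *odd* or 1. A *coloring* of a plan gives each live edge a color in $\{0,1\}$, subject to two local rules: live edges sharing a node have the same color, and a live edge at $v_0$ has color 0 if $t(v)>0$.

Introduce a variable $x_{u,\alpha}$ for each node $u$ and each possible view $\alpha$ of $u$. For a plan $\pi$, let $x^\pi$ be the product of the variables of its views. Over $\mathrm{GF}(2)$, define
$$P=\sum_{\substack{\text{plans }\pi\text{ of}\\ \text{weight}\le2\tau}}\ \ \sum_{\text{colorings of }\pi}x^\pi .$$
This polynomial is multilinear and has $\nu=O(k)$ variables.

**Lemma 2.** *The instance is a yes-instance if and only if $P\neq0$.*

*Proof.* For $v\in U\cap S$, the whole path of $v$ is live. For $v\notin S$, the live path edges connect the two used edges if $t(v)=0$, and connect $v_0$ to the single used edge if $t(v)=1$. If $v\notin S$ and $t(v)=2$, then $v$ has no live edge and forms an anchored component by itself.

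Apart from these last components, the components of $(U,F)$ therefore correspond to the components formed by the live edges. An anchored component has one permitted color, and any other component has two. So a plan has an odd number of colorings if and only if it is anchored. Distinct plans have distinct monomials, and the claim follows from Lemma 1. ∎

### 3.3 Single-Exponential Algorithms

The *cuts* of an ordering of $V(H)$ are the sets of edges that leave its prefixes.

**Lemma 3.** *For every fixed $\varepsilon>0$, an ordering of $V(H)$ whose cuts have size at most $(1/3+\varepsilon)k+O(\log(k+1))$ can be computed in polynomial time.*

*Proof.* Repeatedly delete nodes of degree at most 1. Since the cyclomatic number is at most $k$, at most $2k$ nodes of degree 3 remain. Form a simple graph on these nodes by joining two of them if they are connected by a path whose inner nodes have remaining degree 2. Apply Proposition 2 to this graph.

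Reinsert the suppressed paths, including parallel and closed ones, each in its own run of duplicates of a bag that contains its ends. Append the components that are cycles. This adds $O(1)$ to the width. The deleted trees have logarithmic pathwidth and are reinserted in the same way. We obtain a path decomposition of $H$ whose width satisfies the claimed bound.

Assign each edge to a bag containing its ends, and sort the edges by their bags. Each node has a *middle edge*, that is, an incident edge with at most one incident edge before it and at most one after it. Sort the nodes by their middle edges.

Consider the prefix of nodes whose middle edge is among the first $i$ edges, and an edge $uv$ that leaves this prefix at $u$. If $uv$ is among the first $i$ edges, it precedes the middle edge of $v$, and we charge it to $v$. Otherwise it follows the middle edge of $u$, and we charge it to $u$. No node is charged twice. A charged node has an edge among the first $i$ and a later edge, so it lies in the bag of the $i$-th edge. The cut is thus no larger than this bag. Every other prefix differs from such a prefix by one node. ∎

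**Theorem 1.** *POVS can be solved in randomized time $O(1.71^k+m)$ and in deterministic time $O(2.25^k+m)$.*

*Proof.* Let $w$ be the largest cut size in the ordering of Lemma 3.

For the randomized algorithm, evaluate $P$ at a random point over a field of characteristic 2 with between $2\nu$ and $4\nu$ elements. Process the nodes in order. Store one partial sum for every weight accumulated so far and every choice of labels and colors on the current cut. An edge has at most five such states, attained by *off* together with *even* and *odd* in two colors each. All other conditions and factors are local to a node, so the evaluation takes time $5^wk^{O(1)}$. Correctness follows from Lemma 2 and Proposition 4. Since $5<1.71^3$, a sufficiently small $\varepsilon$ gives the first bound.

For the deterministic algorithm, we follow the rank-based approach of Bodlaender et al. [5]. A *partial plan* $\sigma$ is a consistent choice of valid views for the nodes of a prefix. Its *signature* consists of its weight and the labels on the cut. If $\ell$ cut edges are live, define a vector $f_\sigma\in\mathrm{GF}(2)^{2^\ell}$ as follows. For each coloring of the live cut edges, it records the parity of the number of ways to color the live edges inside the prefix so that the rules hold at all nodes of the prefix.

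For each signature, we store a basis of the span of its vectors $f_\sigma$. Given the signature and the view of the next node, the new vector is a fixed linear function of $f_\sigma$, computable in time $2^\ell k^{O(1)}$. The new spans are therefore generated by the images of the old bases. At the end the cut is empty, and $f_\sigma=1$ if and only if $\sigma$ is anchored. We accept if some weight at most $2\tau$ has a nonzero span.

A signature with $\ell$ live edges has $O(1)$ predecessors, each with at most $\ell+3$ live edges. It thus receives $O(2^\ell)$ vectors, from which a basis can be computed in time $O(2^{2.373\ell})$ [15, 19]. An edge has either two live labels and one other label, or one live label and two others. Summing over all signatures gives time
$$(1+2\cdot2^{2.373})^w\,k^{O(1)}.$$
Since $1+2\cdot2^{2.373}<11.37<2.25^3$, the second bound follows. ∎

Any improvement of Proposition 2, such as the recent one by Gaspers [14], lowers these bases further.

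### 3.4 Subexponential Algorithm

We now evaluate $P$ with a model counter. To keep the formulas small, we use few random bits per variable and compensate by repetition. Kundu et al. [18] use this trade-off in their Small-Weight Cut&Count.

**Lemma 4.** *For every integer $s\ge2$, POVS can be solved by a randomized algorithm that counts the models of $2^{O(s+k/2^s)}$ formulas in 3-CNF, each with $O(ks)$ variables and clauses, and otherwise takes time $2^{O(s+k/2^s)}k^{O(1)}+O(m)$.*

*Proof.* Let $g$ generate the multiplicative group of $\mathrm{GF}(2^s)$, and let $q=2^s-1$. Choose independent uniform exponents $r_{u,\alpha}\in\mathbb Z_q$ and set $x_{u,\alpha}=g^{r_{u,\alpha}}$. The value of $P$ is then $\sum_{j\in\mathbb Z_q}(N_j\bmod2)\,g^j$. Here $N_j$ counts the colored plans of weight at most $2\tau$ whose views have exponent sum $j$.

Encode colored plans uniquely with $O(1)$ bits per edge and node of $H$. The local conditions can be checked by $O(k)$ binary gates. So can the weight, using a balanced tree of adders. Looking up the exponents and adding them modulo $q$ takes $O(s)$ gates per node. With one variable per gate, this circuit becomes a 3-CNF formula of size $O(ks)$ with exactly $N_j$ models.

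If $P\ne0$, Proposition 4 shows that its value is nonzero with probability at least $(1-1/q)^\nu=2^{-O(k/2^s)}$. Hence $2^{O(k/2^s)}$ independent trials suffice. ∎

The bound in part (b) below is the one that Kundu et al. [18, Assumption 4.5] formulate on the basis of the announcements [6, 21].

**Theorem 2.** *Suppose that the models of a 3-CNF formula with $N$ variables can be counted in time $T(N)$, up to a factor polynomial in its length.*

*(a) If $T(N)=2^{o(N)}$, then POVS can be solved in randomized time $O(2^{\varepsilon k}+m)$ for every $\varepsilon>0$.*

*(b) If $T(N)=2^{O(N(\log\log N)^2/\sqrt{\log N})}$, then POVS can be solved in randomized time*
$$2^{O(k(\log\log k)^3/\sqrt{\log k})}+O(m).$$

*Proof.* Apply Lemma 4 with a sufficiently large constant $s$ for (a), and with $s=\lceil\log_2\log_2(k+4)\rceil$ for (b). ∎

## 4 A Single-Exponential Algorithm for MSO$_2$-Definable Classes of Bounded Treewidth

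We now fix an MSO$_2$-definable class $\Pi$ of treewidth at most $c$, where $c\ge2$. All constants may depend on $\Pi$. We divide the input into $O(k)$ parts with small boundaries, summarize the ways of splitting each part, and then combine the summaries.

We reject if $m>c(n+k)$. Next, we subdivide every edge and attach a pendant vertex to every isolated vertex. Three colors mark the original vertices, the subdivision vertices and the new pendant vertices. The set $S$ is unchanged, and this encoding commutes with splitting. The encodings of the members of $\Pi$ have treewidth at most $c$, and they are definable in monadic second-order logic with quantification over vertices and vertex sets only.

From now on, $G$ and $\Pi$ denote the encoded objects. The number of vertices has grown to $O(n+k)$, and $G$ has no isolated vertices.

### 4.1 Graphs of Bounded Treewidth

The first three lemmas are standard; compare [13, 16]. We include short proofs.

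**Lemma 5.** *Let $J$ have treewidth at most $c$, and let $Y\subseteq V(J)$. In quadratic time one can find a set $Z\supseteq Y$ of size $O(|Y|)$ and a partition of $V(J)\setminus Z$ into $O(|Y|+1)$ parts such that every part has at most $2c+2$ outside neighbors, all in $Z$.*

*Proof.* In a rooted binary tree decomposition, mark for each $y\in Y$ one node whose bag contains $y$. Close the marked set under lowest common ancestors, which at most doubles its size. Let $Z$ be the union of the marked bags. Deleting the marked nodes leaves $O(|Y|+1)$ subtrees, each adjacent to at most two marked nodes. Every vertex outside $Z$ occurs in exactly one subtree, and this defines the partition. ∎

**Lemma 6.** *Let $J$ have treewidth at most $c$, let $Y\subseteq V(J)$, and let $\mathcal D$ be a family of disjoint connected vertex sets of $J-Y$. Then*

*(a) $\sum_{D\in\mathcal D}|N(D)\cap Y|\le c(|Y|+|\mathcal D|)$, and*

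*(b) there are $O(|Y|+1)$ distinct sets $N(D)\cap Y$ with $D\in\mathcal D$.*

*Proof.* Contract every $D$ to a single vertex. The resulting bipartite minor with sides $Y$ and $\mathcal D$ has treewidth at most $c$, and hence at most $c(|Y|+|\mathcal D|)$ edges. For (b), apply Lemma 5 to this minor. The vertices in $Z$ contribute $O(|Y|)$ neighborhoods, and each part contributes at most $2^{2c+2}$. ∎

**Lemma 7.** *Fix a finite set of vertex labels. Up to isomorphism, there are $2^{O(s)}$ graphs with such labels that have at most $s$ vertices and treewidth at most $c$. They can be listed, with repetitions, in time $2^{O(s)}$.*

*Proof.* Take a rooted tree decomposition in which every node is the topmost node of exactly one vertex, and identify the two. From the root down, give each vertex one of $c+1$ slots so that vertices sharing a bag have different slots. If $y$ is a neighbor and an ancestor of $x$, then $y$ lies in all bags between them. So $y$ is the nearest ancestor of $x$ with its slot.

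The graph is therefore determined by the rooted tree and, for each node, its label, its slot and the slots of its neighbors above it. There are $2^{O(s)}$ such descriptions. ∎

The next lemma tests whether a given graph can result from identifying vertices. Its proof is similar to the homomorphism algorithm of Fomin, Heggernes and Kratsch [11].

**Lemma 8.** *Let $A$ and $T$ be simple graphs with at most $s$ vertices, where $T$ has treewidth at most $c$. For each $x\in V(T)$, let $\mathcal F_x$ be a family of nonempty subsets of $V(A)$. One can decide in time $2^{O(s)}$ whether $V(A)$ has a partition into independent sets $V_x\in\mathcal F_x$, $x\in V(T)$, such that $A$ has an edge between $V_x$ and $V_y$ if and only if $xy\in E(T)$.*

*Proof.* We use dynamic programming on a nice tree decomposition of $T$ with empty root and leaf bags. A state consists of the sets $V_x$ for the vertices $x$ in the bag, and of the union $D$ of the sets of the forgotten vertices. These sets are pairwise disjoint, so there are at most $(c+3)^s$ states.

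When $x$ is introduced, we check that $V_x\in\mathcal F_x$ is independent and has the correct adjacencies to the other sets of the bag. When $x$ is forgotten, we check that all neighbors of $V_x$ lie in $D$ or in sets of the bag. At a join, the sets of the bag must agree and the two sets $D$ must be disjoint. At the root we require $D=V(A)$.

A partition as in the statement passes all checks. Conversely, suppose that a partition passes them. Its adjacencies are correct for all pairs that share a bag. If $x$ and $y$ share no bag, an edge between $V_x$ and $V_y$ would force each of $x,y$ to be forgotten below the other, which is impossible. ∎

### 4.2 Decomposing the Input Graph

For $R\subseteq E$, let $\partial R$ be the set of vertices incident to both $R$ and $E\setminus R$. A *partial solution* for $R$ is a graph obtained from the subgraph $G[R]$ formed by $R$ by splitting vertices of $S$. The copies of vertices in $\partial R$ are its *terminals*, and the *name* of a terminal is its original. Its *cost* is the number of non-terminals. Every solution $G'$ induces a partial solution $G'[R]$ with at most $|\partial R|+k$ terminals.

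We use the marking procedure of Kim et al. [16]. The additional property we need is that the total number of terminals is linear in $k$, although a single copy may be a terminal of many parts.

**Lemma 9.** *There is a constant $\lambda$ such that, in time $2^{O(k)}\cdot n^2$, we can either correctly reject or partition $E$ into sets $R_1,\dots,R_p$ with the following properties.*

*(a) For every $i$, we have $|\partial R_i|\le3c+2$, and $G[R_i]$ has treewidth at most $4c+2$.*

*(b) For every solution $G'$, the numbers $b_i$ of terminals of $G'[R_i]$ satisfy $\sum_i(b_i+1)\le\lambda k$.*

*Proof.* Deleting from $G$ the vertices that a solution splits leaves a subgraph of that solution. By Proposition 3, we can thus reject or find a set $X_0$ of at most $k$ vertices such that $G-X_0$ has treewidth at most $c$.

Process a rooted tree decomposition of $G-X_0$ of width at most $c$ bottom-up, starting with $Y=\emptyset$. Let $V_u$ be the union of the bags in the subtree of node $u$. If $G[V_u\setminus Y]$ has a component with more than $c$ neighbors in $X_0$, record one such component and add the bag of $u$ to $Y$.

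After this step, every component of $G[V_u\setminus Y]$ has at most $c$ neighbors in $X_0$. Indeed, if the bag was added, then each component lies below a single child, and induction applies. In that case, a set recorded later avoids the bag of $u$ and cannot be contained in $V_u$. Being connected, it is disjoint from $V_u$. The recorded sets are therefore pairwise disjoint.

In a solution, at most $k$ recorded sets contain a split vertex. Each of the others is connected in the solution and adjacent to at least $c+1$ of the at most $2k$ copies of vertices in $X_0$. By Lemma 6(a), there are at most $2ck$ of them. We may thus reject if more than $(2c+1)k$ sets are recorded.

Otherwise $|Y|=O(k)$. Apply Lemma 5 to $G-X_0$ and $Y$, and set $X=X_0\cup Z$. Then $|X|=O(k)$, and every component of $G-X$ has at most $3c+2$ neighbors. Each edge inside $X$ forms a set $R_i$ of its own. Group the components of $G-X$ by their neighborhoods, and let the edges incident to each group form one further set. This gives (a).

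For (b), let $X'$ be the set of copies in $G'$ of vertices in $X$. Then $|X'|\le|X|+k=O(k)$. There are at most $c|X'|$ edges inside $X$, so their sets contribute $O(k)$ to the sum.

Every component of $G'-X'$ stems from one component of $G-X$. Call it *intact* if the latter contains no split vertex. Since $j\ge1$ splits break a connected graph into at most $j+1\le2j$ pieces, at most $2k$ components are not intact. Select all of these. Among the intact components, select one for each neighborhood in $X'$ that occurs. By Lemma 6, we select $O(k)$ components, and the sizes of their neighborhoods sum to $O(k)$.

Intact components with the same neighborhood in $G'$ also have the same neighborhood in $G$, so they belong to the same group. Hence every group contains a selected component, and each of its terminals is adjacent to a selected component of that group. This proves (b). ∎

### 4.3 Sketches of Partial Solutions

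Let $A$ be a colored graph with $b$ distinct, numbered terminals. A *context* is a colored graph $C$ together with a map $\{1,\dots,b\}\to V(C)$, which need not be injective. We obtain $C[A]$ from the disjoint union of $C$ and $A$ by identifying each terminal with its image, whose color it takes. Parallel edges are merged and loops are kept. Members of $\Pi$ have no loops.

We write $A\equiv B$ if $C[A]\in\Pi\Leftrightarrow C[B]\in\Pi$ holds for all contexts $C$. For every fixed $b$, this relation has finitely many classes. For injective contexts, this is the recognizability of MSO-definable classes [7]. The general case follows because the terminals can coincide in only finitely many ways. When terminals have names, equivalence refers to a bijection of the terminals that preserves names.

**Lemma 10.** *There is a constant $\kappa\ge2$ such that, given a graph $A$ of treewidth at most $c$ with $b$ terminals, an equivalent graph with at most $\kappa(b+1)$ vertices can be computed in polynomial time.*

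*Proof.* For graphs with at most $2c+2$ terminals, fix one representative of each equivalence class and finitely many contexts that distinguish the classes. These data depend only on $\Pi$.

Apply Lemma 5 with $Y$ the set of terminals. For each part, form the subgraph consisting of the part and its incident edges, with its neighbors in $Z$ as terminals. Determine the class of this subgraph by applying Courcelle's Theorem in each of the fixed contexts, and replace it by the representative. The rest of $A$, together with any context for $A$, is a context for the subgraph. So each replacement preserves the class of $A$. The result has $|Z|+O(b+1)$ vertices. ∎

If $G'$ is a solution, then $G'=C[G'[R]]$ for an injective context $C$. Any graph $B\equiv G'[R]$ is then a subgraph of $C[B]\in\Pi$. Consequently,
$$B\equiv G'[R]\quad\Longrightarrow\quad B\text{ is loopless and has treewidth at most }c.\tag{1}$$

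A *sketch* for $R$ is a pair $(B,w)$ such that $B$ is equivalent to a partial solution for $R$ of cost $w$. We also require that $B$ is loopless, has treewidth at most $c$, has $b\le|\partial R|+k$ terminals, and has at most $\kappa(b+1)$ vertices. A *table* for $R$ is a set of sketches with two properties:

- no two of its graphs are isomorphic, where isomorphisms preserve colors, terminals and names;
- for every solution $G'$, it contains a sketch $(B,w)$ such that $B\equiv G'[R]$ and $w$ is at most the cost of $G'[R]$.

Baste et al. [2] also use representatives of linear size as states of a dynamic program. In our setting, terminals with the same name need not be distinguished. If $|\partial R|=O(1)$, Lemma 7 therefore shows that a table has only $2^{O(b+1)}$ entries with $b$ terminals.

Let $R$ be the disjoint union of edge sets $Q_1,\dots,Q_j$, and let $(B_i,w_i)$ be a sketch for $Q_i$. A *merge* of these sketches is formed in three steps.

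1. Partition the terminals of the disjoint union of the $B_i$ into *cells* of equal name. For a name outside $S$, all terminals of that name must form one cell.
2. Identify each cell to a single vertex.
3. Keep as terminals only the cells whose name lies in $\partial R$.

The cost of the merge is $\sum_iw_i$ plus the number of cells that cease to be terminals.

The same operation, applied to the partial solutions that the sketches represent, gives a partial solution for $R$ of this cost. It is equivalent to the merge, as one sees by exchanging the $B_i$ one at a time. Conversely, for every solution $G'$, the graph $G'[R]$ arises from the graphs $G'[Q_i]$ by such an operation.

**Lemma 11.** *Suppose that $|\partial R|=O(1)$ and that the graphs $B_i$ have $s$ vertices in total. Then the loopless merges of treewidth at most $c$ can be listed up to isomorphism, with their costs, in time $2^{O(s)}$.*

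*Proof.* By Lemma 7, list all candidates $T$ with at most $s$ vertices. Each vertex carries a color and possibly a name from $\partial R$. Test each candidate with Lemma 8, where $A$ is the disjoint union of the $B_i$ and the families are as follows.

If $x$ has a name, then $\mathcal F_x$ consists of the permitted cells of that name. Otherwise, it consists of the singletons of non-terminals and the permitted cells whose name is not in $\partial R$. In both cases, the color must be that of $x$. The test succeeds if and only if $T$ is a merge.

The cost is determined by $T$. It equals $\sum_iw_i$, plus the number of non-terminals of $T$, minus the number of non-terminals of $A$. ∎

**Lemma 12.** *For each set $R_i$ from Lemma 9, a table can be computed in time $2^{O(k)}\cdot|R_i|$.*

*Proof.* A tree decomposition of $G[R_i]$ yields a rooted binary tree whose leaves are the edges of $R_i$, such that the set $R$ of edges below any node shares at most $4c+3$ vertices with $R_i\setminus R$. Hence $|\partial R|\le7c+5$. We compute tables for these sets bottom-up. A single edge has only one partial solution, which serves as its sketch.

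At an inner node, apply Lemma 11 to every pair of entries of the two child tables, and shrink the results by Lemma 10. Discard the graphs that have a loop, treewidth greater than $c$, or more than $|\partial R|+k$ terminals. For each isomorphism type, keep an entry of minimum cost. Isomorphism can be tested by Lemma 8 with families of singletons. All graphs involved have $O(k)$ vertices, so this takes time $2^{O(k)}$.

All entries obtained are sketches. For a solution $G'$, the two child entries that belong to $G'$ have a merge that is equivalent to $G'[R]$ and has no greater cost. By (1), this merge is listed and its shrunken version is not discarded. The result is therefore a table. ∎

**Theorem 3.** *For every MSO$_2$-definable graph class $\Pi$ of bounded treewidth, $\Pi$-VS can be solved deterministically in time $2^{O(k)}\cdot n^2$.*

*Proof.* Compute the sets $R_1,\dots,R_p$ and their tables by Lemmas 9 and 12. Enumerate the at most $2^{\lambda k}$ tuples of nonnegative integers with $\sum_i(b_i+1)\le\lambda k$. For each tuple, try all ways of choosing an entry with $b_i$ terminals from the $i$-th table for every $i$. There are
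$$\prod_i2^{O(b_i+1)}=2^{O(k)}$$
choices, and the graphs of each choice have at most $\kappa\lambda k$ vertices in total.

Apply Lemma 11 with $R=E$ and $\partial R=\emptyset$. Accept if some listed merge belongs to $\Pi$ and has cost at most $n+k$.

An accepted merge is equivalent to a graph with at most $n+k$ vertices that is obtained from $G$ by splitting. This graph belongs to $\Pi$ and is thus a solution. Conversely, let $G'$ be a solution. By Lemma 9(b), we try the entries that belong to $G'$. One of their merges is equivalent to $G'$ and has cost at most $n+k$, and it is listed by (1). ∎

## 5 A Matching Lower Bound

We now show that Theorem 2 does not extend to all classes covered by Theorem 3. Kundu et al. [18] prove barriers of this kind for Connected Vertex Cover and Min-Weight 3-SAT. Our reduction uses two gadgets. One split passes a bit between two components of the solution, and $L$ splits of a single vertex look up a string of length $L$ in an arbitrarily long list.

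We first define the class. A vertex is *plain* if it lies in no triangle. A vertex that lies in exactly $2,3,4,5,6$ or $7$ triangles is called a *port*, *0-entry*, *1-entry*, *token*, *tail* or *head*, respectively.

For ports or entries $x$ and $y$, we call $y$ a *successor* of $x$ if there is a path $x,a,b,y$ with a tail $a$ and a head $b$. The *value* of an entry is its bit. A port has value 1 if it shares a plain neighbor with a token, and value 0 otherwise. A port is *tied* to an entry if they share a plain neighbor.

Let $\Pi_0$ consist of the graphs without a $K_4$ minor that satisfy the following conditions.

1. No plain vertex is adjacent to two ports, and every plain neighbor of a token is adjacent to a port.
2. Every port is tied to an entry.
3. If a port $p$ is tied to an entry $q$, then they have the same value, and every successor of $p$ is tied to a successor of $q$.

These conditions are first-order. Hence $\Pi_0$ is MSO$_2$-definable and has treewidth at most 2.

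We reduce from the W[1]-hard problem Multicolored Clique [8]. Given a graph on $N$ vertices, partitioned into nonempty sets $V_1,\dots,V_K$ with $K\ge2$, it asks for a clique with one vertex from each set.

**Lemma 13.** *Multicolored Clique reduces in polynomial time to $\Pi_0$-VS with $k=3K(K-1)\lceil\log_2N\rceil$.*

*Proof.* Name the vertices by distinct strings of $\ell=\lceil\log_2N\rceil$ bits. For each $i$, form a list that contains, for every $u\in V_i$, the string made of $K-1$ blocks equal to $u$. The blocks are indexed by $j\ne i$. For each pair $i<j$, form a list that contains the bitwise complement $\bar u\bar v$ for every edge $uv$ with $u\in V_i$ and $v\in V_j$.

Pair the positions of block $j$ in list $i$ with the corresponding positions of the $V_i$-block in list $\{i,j\}$. Every position belongs to exactly one of the $\beta=K(K-1)\ell$ pairs. The clique exists if and only if we can choose one string from each list so that paired positions hold different bits.

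We build $G$ as follows.

- For a list of strings of length $L$, create a row of $L$ ports. For each string in the list, create a row of $L$ entries that spells it. Join consecutive members $x,y$ of each row by a path $x,a,b,y$ with a new tail $a$ and a new head $b$. Add a *hub* that is adjacent to all ports and entries of the list.
- For each pair of positions, add a *wire* vertex that is adjacent to the two ports and to a new token.

This graph is triangle-free. To every vertex other than the hubs and wires, attach as many private triangles as its role requires. Let $S$ consist of the hubs and wires, and let $k=3\beta$. Splitting vertices of $S$ neither creates nor destroys a triangle. So all roles persist, and the plain vertices are exactly the copies of hubs and wires.

Suppose that suitable strings can be chosen. Split each wire once, separating its two ports and leaving the token with the port whose bit is 1. From each hub, split off one copy per position, adjacent to the port and to the chosen entry at that position. This takes at most $\beta+2\beta$ splits and establishes conditions 1–3. Apart from pendant paths and triangles, each component is a subdivided ladder or consists of disjoint paths and one additional vertex. The treewidth is thus at most 2, and the graph belongs to $\Pi_0$.

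Conversely, consider a solution. By condition 1, the two ports of a wire are adjacent to different copies of it, and the token is adjacent to one of these two copies. Paired ports therefore have different values.

By condition 2, the first port of each list is tied to an entry, which must belong to the same list. By condition 3, the $L$ ports are then tied to $L$ consecutive entries of one row and have the same values as these entries. Since the row has length $L$, the ports spell a string of the list. These strings yield the clique. ∎

**Theorem 4.** *Unless $\mathrm{FPT}=\mathrm{W}[1]$, the problem $\Pi_0$-VS cannot be solved in time $2^{k/g(k)}\cdot n^{O(1)}$ for any computable, nondecreasing, unbounded function $g\colon\mathbb N\to\mathbb N_{>0}$.*

*Proof.* Suppose that such an algorithm exists. Consider an instance of Multicolored Clique, and let $\ell=\lceil\log_2N\rceil$. If $g(\ell)\ge3K^2$, apply Lemma 13 and run the algorithm. Since $\ell\le k\le3K^2\ell$, we have $2^{k/g(k)}\le2^\ell\le2N$, so this takes polynomial time. Otherwise, $N$ is bounded by a computable function of $K$, and we use exhaustive search. Hence Multicolored Clique is FPT. ∎

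## 6 Conclusion

We showed that splitting to any MSO$_2$-definable class of bounded treewidth takes time $2^{O(k)}\cdot n^2$. Examples are the outerplanar graphs and the graphs with any fixed bound on their pathwidth or treewidth. As a statement about all such classes, the single-exponential dependence is optimal unless $\mathrm{FPT}=\mathrm{W}[1]$.

For pathwidth at most 1, we obtained the bases $1.71$ (randomized) and $2.25$ (deterministic) unconditionally, and a randomized subexponential algorithm from subexponential model counting. We leave open whether the latter can be derandomized, and whether it extends to the outerplanar graphs.

## References

1. R. Ahmed, S. Kobourov, M. Kryven. An FPT algorithm for bipartite vertex splitting. *GD*, 2022.
2. J. Baste, I. Sau, D. M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. *SIAM J. Comput.*, 2023.
3. J. Baumann, M. Pfretzschner, I. Rutter. Parameterized complexity of vertex splitting to pathwidth at most 1. arXiv:2302.14725, 2023.
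4. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.*, 1996.
5. H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Inf. Comput.*, 2015.
6. Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
7. B. Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. *Inf. Comput.*, 1990.
8. M. Cygan et al. *Parameterized Algorithms*. Springer, 2015.
9. M. Cygan, J. Nederlof, M. Pilipczuk, M. Pilipczuk, J. M. M. van Rooij, J. O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. *FOCS*, 2011.
10. A. Firbas, R. Ganian, S. Meunier, M. Nöllenburg. Two-layer drawings with a tree on top: Vertex splits and fixed-parameter algorithms. arXiv:2607.24220, 2026.
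11. F. V. Fomin, P. Heggernes, D. Kratsch. Exact algorithms for graph homomorphisms. *Theory Comput. Syst.*, 2007.
12. F. V. Fomin, K. Høie. Pathwidth of cubic graphs and exact algorithms. *Inf. Process. Lett.*, 2006.
13. F. V. Fomin, D. Lokshtanov, N. Misra, S. Saurabh. Planar $\mathcal F$-deletion: Approximation, kernelization and optimal FPT algorithms. *FOCS*, 2012.
14. S. Gaspers. Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms. arXiv:2611.05146, 2026.
15. O. H. Ibarra, S. Moran, R. Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. *J. Algorithms*, 1982.
16. E. J. Kim, A. Langer, C. Paul, F. Reidl, P. Rossmanith, I. Sau, S. Sikdar. Linear kernels and single-exponential algorithms via protrusion decompositions. *ACM Trans. Algorithms*, 2016.
17. T. M. Kratzke, D. B. West. The total interval number of a graph II: Trees and complexity. *SIAM J. Discrete Math.*, 1996.
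18. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
19. F. Le Gall. Powers of tensors and fast matrix multiplication. *ISSAC*, 2014.
20. Liu, Xiao, Huang, Wang. Parameterized algorithms for planar 2-layer drawing by vertex splitting on a given subset, 2024. Running time as reported in [10].
21. OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
22. D. Tsur. Pathwidth-one vertex explosion and co-path problems. arXiv:2609.31962, 2026.
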